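# Exact golden-rule spreading of wave packets in multifractal random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spreading of a wave packet in the orthogonal critical power-law banded ensemble at an arbitrary fixed bandwidth $b$. We prove that $\langle r^2\rangle\simeq\pi b^2Nt\int\rho^2dE$ throughout $1\ll t\ll N$, where $\rho$ is the exact density of states, and we obtain the whole crossover from the ballistic regime. Multifractality therefore changes neither the exponent $\beta=1$ nor the golden-rule form of the coefficient. We also find the exact Lévy tail of the packet and show that the dynamical exponent is $z=1$, with no logarithmic correction. At times of order $N$, the time-averaged spreading is bounded by that of a classical Lévy flight. The proof also covers the Rosenzweig–Porter ensemble with $1<\gamma\le2$.

## Introduction

At an Anderson transition [1,2] the eigenstates are multifractal. Two random matrix ensembles are widely used to study such non-ergodic states. The generalized Rosenzweig–Porter (RP) ensemble has a fractal phase and serves as a model of hierarchical lattices [3,4]. The critical power-law banded random matrix (PLBRM) ensemble has multifractal states whose dimensions vary with its bandwidth $b$ [5].

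Amini [6] argued that in both ensembles $\langle r^2\rangle\propto t^2$ at short times and $\langle r^2\rangle\propto t^\beta$, with $\beta=1$, afterwards. His argument matches short-time perturbation theory to an assumed scaling form $\langle r^2\rangle=N^2f(t/N^z)$, and $f$ is fitted numerically.

For the RP ensemble, golden-rule relaxation is now well understood [7], and rigorous results exist for such mean-field perturbations [8,9]. For the PLBRM ensemble, the analytical results that we know of need a small parameter.

- Kravtsov, Yevtushenko, Snajberk and Cuevas [10] derived the tail $t/r^2$ and its ballistic crossover to leading order in $b\ll1$. This is the closest earlier work.
- For $b\gg1$, the nonlinear sigma model gives a relaxation rate proportional to the wave number [5].
- Fan, Yang and Yin [11] proved quantum diffusion estimates for complex power-law band matrices. At the critical decay exponent they require a bandwidth of at least $N^\varepsilon$.

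Beyond these limits there is the phenomenological model of Chen, Lemarié and Gong [12], in which $\beta$ is a ratio of two fractal dimensions.

Here we treat every fixed $b>0$, with no scaling hypothesis. We prove the law proposed in [6], determine its coefficient and its exact range of validity, and extend the tail of [10] to all bandwidths. The new results concern the PLBRM ensemble. We include the RP ensemble because the same proof applies. We first define the models and tools, then state the results and derive them.

## Model and method

The sites form a ring $\mathbb Z_N$, with distance $|r|$ and chord length $\bar r=(N/\pi)\sin(\pi|r|/N)$. The Hamiltonian $H$ is real symmetric, with independent centered Gaussian entries. The diagonal entries have the standard normal density $p$. For $x\ne y$, $H_{xy}$ has variance $S_{x-y}$, where

$$
S_r=\frac1{2[1+(\bar r/b)^2]}\quad\text{(PLBRM)},\qquad S_r=\frac{\lambda^2}{N^\gamma}\quad\text{(RP)},\tag{1}
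$$

and we set $S_0=0$. These are the ensembles of [6] with periodic boundary conditions. The parameters $b,\lambda>0$ and $1<\gamma\le2$ are fixed. Constants $c,C$ depend only on them, unless indicated. We write $\simeq$ when a ratio tends to one and $\asymp$ when it lies between two positive constants.

The averaged packet is $P(r,t)=\mathbb E|\langle r|e^{-itH}|0\rangle|^2$. For $k=2\pi j/N\in(0,\pi]$ define

$$
\hat P(k,t)=\sum_rP(r,t)\cos kr,\qquad \Gamma=\Gamma_k=\sum_rS_r(1-\cos kr).\tag{2}
$$

The mean square displacement is

$$
\langle r^2\rangle=\sum_r\bar r^{\,2}P(r,t)=\frac{N^2}{2\pi^2}\big[1-\hat P(2\pi/N,t)\big].\tag{3}
$$

For RP, $\Gamma=\lambda^2N^{1-\gamma}$. For PLBRM we use the Fejér kernel

$$
\varphi_r=\frac1{Nj}\Big|\sum_{l=0}^{j-1}e^{2\pi ilr/N}\Big|^2,\qquad \varphi_r=\frac{1-\cos kr}{\pi k\bar r^{\,2}}\quad(r\neq0).\tag{4}
$$

It sums to one, so $\Gamma_k=\pi b^2k/2+O(k^2)$ and $\Gamma_k\asymp k$. In both ensembles $\Gamma\to0$ forces $N\to\infty$.

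We show below that the normalized mean density of states $\rho_N$ converges in $L^2$ to a bounded probability density $\rho$. Put

$$
\mathcal C(\omega)=\int\rho(E)\rho(E+\omega)\,dE,\qquad F(t)=\int\frac{4\sin^2(\omega t/2)}{\omega^2}\,\mathcal C(\omega)\,d\omega.\tag{5}
$$

Then $F\simeq t^2$ as $t\to0$ and $F\simeq2\pi t\int\rho^2$ as $t\to\infty$.

**Resolvent formulation.** Let $G=(H-E-i\eta)^{-1}$, $u_x=G|x\rangle$ and $m_x=\operatorname{Im}G_{xx}$. The Ward identity reads $m_x=\eta\|u_x\|^2$. All matrix norms below are Hilbert–Schmidt norms. With $\theta=\operatorname{diag}(e^{ikx})$, define

$$
Z=[\theta,G]=G[H,\theta]G,\qquad Y=\frac{\eta^2\,\mathbb E\|Z\|^2}{2N\Gamma},\qquad \mu=\mathbb E\,m_0.\tag{6}
$$

Thus $\mu=\pi\rho_N^\eta$, where the superscript denotes convolution with the Cauchy density of width $\eta$.

In terms of the eigenpairs $(E_j,\psi_j)$ of $H$, let

$$
\nu=\frac1{2N\Gamma}\,\mathbb E\sum_{j,l}|\langle\psi_j,[H,\theta]\psi_l\rangle|^2\delta_{E_j-E_l}.
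$$

This is an even probability measure. Expansion in eigenvectors gives

$$
1-\hat P(k,t)=\Gamma\int\frac{4\sin^2(\omega t/2)}{\omega^2}\,\nu(d\omega),\tag{7}
$$

$$
\int Y\,dE=\int\frac{2\pi\eta\,\nu(d\omega)}{\omega^2+4\eta^2}=\frac{2\pi\eta^2}{\Gamma}\int_0^\infty e^{-2\eta t}[1-\hat P(k,t)]\,dt.\tag{8}
$$

Our task is to compare $\int Y\,dE$ with its golden-rule value $\int\mu^2dE$. We use three standard tools.

**Schur formula.** Fix a site $x$. Let $v=H_{xx}$, let $h$ be the rest of column $x$, and let $G^{(x)}$ be the resolvent with $x$ removed. Set $\phi=G^{(x)}h$ and $\zeta=E+i\eta+h^T\phi$, so that $\operatorname{Im}\zeta=\eta(1+\|\phi\|^2)$. For $y,y'\ne x$,

$$
G_{xx}=g=\frac1{v-\zeta},\qquad G_{xy}=-g\phi_y,\qquad G_{yy'}=G^{(x)}_{yy'}+g\phi_y\phi_{y'}.\tag{9}
$$

**Wegner–Minami estimates of all orders** [13,14]. Fix the off-diagonal part of a Hermitian matrix, and let its diagonal entries be independent with a bounded density $\tilde p$. For every set $J$ of sites,

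$$
\mathbb E\det\big[(\operatorname{Im}G)_{xy}\big]_{x,y\in J}\le(\pi\|\tilde p\|_\infty)^{|J|}.\tag{10}
$$

**Gaussian calculus** [15]. For a bond $e=\{x,y\}$ write $H_e=H_{xy}$, $S_e=S_{x-y}$ and $\partial_e=\partial/\partial H_e$. Let $\Phi_e$ and $X$ be smooth matrix functions with bounded derivatives, and let $T_0=\sum_e(H_e\Phi_e-S_e\partial_e\Phi_e)$. Integration by parts gives

$$
\begin{aligned}
\mathbb E\langle X,T_0\rangle&=\sum_eS_e\,\mathbb E\langle\partial_eX,\Phi_e\rangle,\\
\mathbb E\|T_0\|^2&=\sum_eS_e\,\mathbb E\|\Phi_e\|^2+\sum_{e,f}S_eS_f\,\mathbb E\langle\partial_e\Phi_f,\partial_f\Phi_e\rangle .
\end{aligned}\tag{11}
$$

We also use the Poincaré inequality $\mathbb E\|\Psi\|^2\le\sum_eS_e\mathbb E\|\partial_e\Psi\|^2$ for a function $\Psi$ of the $H_e$ with mean zero.

## Results and discussion

**Theorem 1.** *In both ensembles, $1-\hat P(k,t)\le C\,\Gamma_kF(t)$ for all $N$, $k$ and $t>0$. Moreover, uniformly in $N$, $k$ and $t$,*

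$$
1-\hat P(k,t)\simeq\Gamma_kF(t)\qquad\text{as }\ \Gamma_k(1+t)\to0.\tag{12}
$$

By (3), as $N\to\infty$,

$$
\langle r^2\rangle\simeq
\begin{cases}
\tfrac12b^2N\,F(t), & \text{PLBRM},\quad t=o(N),\\[1mm]
\dfrac{\lambda^2}{2\pi^2}N^{3-\gamma}F(t), & \text{RP},\quad t=o(N^{\gamma-1}).
\end{cases}\tag{13}
$$

For RP, $\rho=p$ and $F(t)=\sqrt\pi\,t\operatorname{erf}t+e^{-t^2}-1$. For PLBRM, all effects of the strong short-range hopping are absorbed in $\rho$.

**Corollary.** *For PLBRM with any $b>0$, $\sum_{|r|>R}P(r,t)\le CF(t)/R$ for all $R\ge1$. If $R/(1+t)\to\infty$ and $R\le N/4$, then*

$$
\sum_{|r|>R}P(r,t)\simeq F(t)\sum_{|r|>R}S_r,\tag{14}
$$

*which is $\simeq b^2F(t)/R$ when $R\ll N$. For $t\ge1$ and $t/N\to0$,*

$$
\langle|r|^q\rangle\asymp t^q\ \ (0<q<1),\qquad
\langle|r|\rangle\simeq b^2F(t)\log\frac Nt,\qquad
\langle|r|^q\rangle\simeq F(t)\sum_r|r|^qS_r\ \ (q>1).
$$

The first of these relations says that $z=1$ without logarithmic correction. The next result concerns the saturation regime $t\sim1/\Gamma$.

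**Theorem 2.** *For each fixed $s>0$, as $\Gamma\to0$,*

$$
s\Gamma\int_0^\infty e^{-s\Gamma t}[1-\hat P(k,t)]\,dt\le\int\frac{2\pi\rho(E)^2}{s+2\pi\rho(E)}\,dE+o(1).\tag{15}
$$

The right side is the value for a classical particle whose energy is drawn from $\rho$ and which jumps by $r$ at rate $2\pi\rho(E)S_r$.

Theorem 2 also shows that the range in (12) is optimal. If (12) held up to $t=c/\Gamma$, the limit inferior of the left side of (15) would be at least $2\pi s^{-1}\int\rho^2-O(e^{-cs})$. For large $s$ the right side is $2\pi s^{-1}\int\rho^2-4\pi^2s^{-2}\int\rho^3+O(s^{-3})$, which is smaller.

We now give the proofs. Steps 1–4 establish the golden rule for $\eta$ above

$$
\eta_1=\Gamma\log^5(1/\Gamma).
$$

Steps 5 and 6 remove the logarithm, and Step 7 returns to real time. Until Step 7 we assume $\eta\le1$ and write $\Lambda=\log(e/\eta)$.

### 1. Density of states

By (10), $\rho_N\le\|p\|_\infty$.

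For RP, (9) gives $\rho_N(E)=\mathbb E\,p(E+h^T\phi)$, with $\phi$ taken at $\eta=0$. By Boole's identity, the set of $E$ with $|h^T\phi|>s$ has length $2\|h\|^2/s$. Therefore

$$
\|\rho_N-p\|_2^2\le C\,\mathbb E\int\min(1,|h^T\phi|^2)\,dE\le C\,\mathbb E\|h\|^2\to0.
$$

For PLBRM we interpolate between variance profiles, using

$$
\frac{\partial}{\partial S_e}\mathbb E\operatorname{Tr}G=\partial_E\,\mathbb E\big(G_{xx}G_{yy}+G_{xy}^2\big)=\partial_E\,\mathbb E\big(G_{xx}G_{yy}^{(x)}+2G_{xy}^2\big).
$$

The Stieltjes transform of $p$ is bounded. Averaging over $H_{xx}$ therefore gives $|\mathbb E\,G_{xx}G^{(x)}_{yy}|\le C\,\mathbb E|G_{yy}^{(x)}|\le C\Lambda$. Also $\mathbb E\,G_{xy}^2=-\mathbb E\,H_{xx}G_{yy}$, which is bounded after averaging over $H_{yy}$. By Cauchy's estimate, the derivative above is $O(\Lambda/\eta)$.

Compare a ring of size $NN'$ with $N'$ separate rings of size $N$. Since $\bar r^{-2}=|r|^{-2}+O(N^{-2})$, the absolute differences of the variances sum to $O(N'\log N)$. Hence

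$$
|\rho_N^\eta-\rho_{NN'}^\eta|\le\frac{C\Lambda\log N}{N\eta}.
$$

So $\rho_N^\eta$ is a Cauchy sequence in $N$. The second moments of $\rho_N$ are bounded, so $\rho_N$ converges weakly to a bounded probability density $\rho$. The same estimate then holds for $|\rho_N^\eta-\rho^\eta|$.

The variable $N^{-1}\operatorname{Tr}H$ is Gaussian with variance $1/N$ and is independent of the traceless part of $H$. Thus $|\hat\rho_N(t)|\le e^{-t^2/2N}$, and Plancherel's theorem gives $\|\rho_N-\rho_N^\eta\|_2^2\le C\eta^2N^{3/2}$. Taking $\eta=N^{-7/8}$ proves that $\|\rho_N-\rho\|_2\to0$.

### 2. Coarse-grained local density of states

In Steps 2–4 the diagonal entries may have any common density $\tilde p\le2p$, and all estimates are uniform in it. Let $H'$ be $H$ with a deterministic, possibly empty, set of bonds deleted. Primed quantities refer to $H'$. Define

$$
n_x=m_x+m_x',\qquad \bar n_x=\frac1\ell\sum_{|y-x|\le\ell}n_y,\qquad \operatorname{Av}[X_x]=\frac1N\sum_x\int\mathbb E X_x\,dE.
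$$

By (10), $\mathbb E\,n_x\le C$. We claim that for $1/\eta\le\ell\le N$,

$$
\operatorname{Av}[n_x\bar n_x^{\,j}]\le C,\qquad j=0,1,2,\tag{16}
$$

even if the factors are taken at different values of $\eta$ in $[1/\ell,1]$.

Let $|I|\le4\ell$ and $X=\ell^{-1}\sum_{x\in I}m_x$. The restriction of $\eta\operatorname{Im}G$ to $I$ has eigenvalues in $[0,1]$, where $2^a\le1+a$. Expanding in principal minors and using (10), we get

$$
\mathbb E\,2^{\eta\ell X}\le\mathbb E\det(1+\eta\operatorname{Im}G)_I\le(1+C\eta)^{|I|}\le e^{C\eta\ell}.
$$

Since $\eta\ell\ge1$, Jensen's inequality gives $\mathbb E\,2^X\le C$. Hölder's inequality then gives $\mathbb EX^{j+1}\le C(\mathbb EX)^{3/4}$.

Since $\mathbb E(H^2)_{xx}\le C$, we have $\int(1+|E|)^{1/2}\,\mathbb EX\,dE\le C$. Hölder's inequality in $E$ now yields $\int\mathbb EX^{j+1}dE\le C$. The same holds for $H'$. To obtain (16), cover the ring by at most $2N/\ell$ arcs of $\lceil\ell\rceil$ sites, and take for $I$ their $\ell$-neighborhoods.

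### 3. Bonds of one length scale

Define $\|T\|_*^2=N^{-1}\eta^2\int\mathbb E\|T\|^2dE$. Consider a set of bonds of length at most $\ell$ and variance at most $\sigma^2$, where $1/\eta\le\ell\le N$. Put $\Sigma=\ell\sigma^2$. Let $A_{xy}=c_{xy}H_{xy}$ on these bonds and $A_{xy}=0$ elsewhere, with deterministic $|c_{xy}|\le2$. Then

$$
G'AG=\sum_eH_e\Phi_e=T_0+T_1,\qquad \Phi_e=c_{xy}u_x'u_y^T+c_{yx}u_y'u_x^T,
$$

where $T_0$ is as in (11) and $T_1=\sum_eS_e\partial_e\Phi_e$. Let $\Pi=N^{-1}\eta^2\sum_eS_e\mathbb E\|\Phi_e\|^2$. We show that

$$
\int\Pi\,dE\le C\Sigma,\qquad
\int\Big|\frac{\eta^2}N\mathbb E\|T_0\|^2-\Pi\Big|\,dE\le\frac{C\Sigma^2}\eta,\qquad
\|T_1\|_*^2\le\frac{C\Lambda^2\Sigma^2}\eta.\tag{17}
$$

The first integral is at most $C\Sigma\operatorname{Av}[n_x\bar n_x]$, by the Ward identity.

For the second bound, let $f=\{x',y'\}$. Then $\partial_fu_y=-u_{x'}G_{y'y}-u_{y'}G_{x'y}$. The same formula holds with primes, unless $f$ is deleted, in which case the derivative is zero. Hence

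$$
\eta^2\sum_{e,f}S_eS_f\|\partial_f\Phi_e\|^2\le C\Sigma^2\sum_{y,y'}\bar n_y\bar n_{y'}\big(|G_{yy'}|^2+|G'_{yy'}|^2\big)\le\frac{C\Sigma^2}\eta\sum_yn_y\bar n_y^2.
$$

Now apply (11) and (16).

For the third bound, the same derivative formula gives $T_1=-G'(V+W)G$, where $V$ is diagonal and

$$
|V_{xx}|\le C\sigma^2\sum_{|y-x|\le\ell}(|G_{yy}|+|G'_{yy}|),\qquad |W_{xy}|\le C\sigma^2(|G_{xy}|+|G'_{xy}|).
$$

Both resolvents have operator norm at most $1/\eta$, so $\|G'WG\|_*^2\le C\sigma^4\eta^{-3}\le C\Sigma^2/\eta$. Next,

$$
|G_{yy}(E+i\eta)|\le1+\int_\eta^1m_y(E+is)\,\frac{ds}s.
$$

Together with (16), this gives $\|G'VG\|_*^2\le\eta^{-1}\operatorname{Av}[|V_{xx}|^2m_x]\le C\Lambda^2\Sigma^2/\eta$. This proves (17).

For PLBRM, suppose that $|c_{xy}|\le2\min(1,|x-y|/L)$. For $\ell=1,2,4,\dots$, let $A_\ell$ contain bonds with length in $(\ell/2,\ell]$. Then

$$
\|G'A_\ell G\|_*\le C\min\Big(1,\frac\ell L\Big)\Big(\frac1{\sqrt\ell}+\frac\Lambda{\ell\sqrt\eta}\Big).\tag{18}
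$$

For $\ell\ge1/\eta$ this follows from (17) with $\Sigma\le C/\ell$. For $\ell<1/\eta$, note that $\|G'A_\ell G\|_*^2$ is the integral of $2\pi\eta/(\omega^2+4\eta^2)$ against a fixed positive measure. Thus $\eta\|G'A_\ell G\|_*^2$ is nondecreasing in $\eta$, and we use the bound at $\eta=1/\ell$.

### 4. The golden rule for $\eta\ge\eta_1$

We first select the bonds that dominate $\Gamma$. For RP we take all bonds and $\ell=N$. For PLBRM we put $L=1/k$, fix a large $K$, and take the bonds with length in $(L/K,KL]$, with $\ell=\min(KL,N)$. In both cases $\Sigma\le C_K\Gamma$ and $\ell\ge c/\Gamma$.

Let $w_r=S_r(1-\cos kr)/\Gamma$ on the selected lengths and $w_r=0$ otherwise. Then $w_r\le C_K/\ell$ and $1-C/K\le\sum_rw_r\le1$. Set

$$
\mathcal M=\sum_rw_r\,\mathbb E\,m_0m_r.
$$

From now on, $T_0$ and $\Phi_e$ refer to the selected bonds, with $H'=H$ and $c_{xy}=\theta_y-\theta_x$. In this case $\Pi=2\Gamma\sum_rw_r\mathbb E[m_0m_r-(\operatorname{Im}G_{0r})^2]$. By (17) and the Ward identity, for $\eta\ge1/\ell$,

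$$
\int\Big|\frac{\eta^2\mathbb E\|T_0\|^2}{2N\Gamma}-\mathcal M\Big|\,dE\le\frac{C_K\Gamma}\eta.\tag{19}
$$

Now let $\eta\ge\eta_1$ and $\Gamma\to0$. We bound $T_1$ by (17) and sum (18) over the unselected bonds. The first terms in (18) sum to $O((KL)^{-1/2})$. The second terms sum to $O(\log^2L/(L\sqrt\eta))=o(L^{-1/2})$. Hence

$$
\|Z-T_0\|_*^2\le\big(C/K+o(1)\big)\Gamma.\tag{20}
$$

It remains to factorize $\mathcal M$. For PLBRM, cut the ring into arcs of between $L_1$ and $2L_1$ sites, where $L_1=\lfloor L/\log L\rfloor$. Let $H'$ retain only the bonds inside arcs. Put $L_2=L/\log^2L$ and $\vartheta_x=\min(1,d_x/L_2)$, where $d_x$ is the distance to the nearest cut. We have

$$
\vartheta G-G'\vartheta=G'(H'\vartheta-\vartheta H)G.
$$

The matrix in parentheses has entries $c_{xy}H_{xy}$ with $|c_{xy}|\le\min(1,|x-y|/L_2)$. Summing (18) and adding the contribution of $(1-\vartheta)G$ gives

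$$
\frac1\eta\|G-G'\vartheta\|_*^2\le C\Big[\frac{L_2}{L_1}+\frac1{\eta L_2}+\frac{\log^4L}{(\eta L_2)^2}\Big]\to0.
$$

For RP, take single sites as arcs and $\vartheta=1$. The left side then tends to zero by (17).

The variables $\tilde m_x=\eta\sum_y|G'_{xy}|^2\vartheta_y^2$ satisfy $\tilde m_x\le m_x'$, and those in different arcs are independent. The last estimate implies $\operatorname{Av}[(\sqrt{m_x}-\sqrt{\tilde m_x})^2]\to0$. By Cauchy–Schwarz and (16),

$$
\operatorname{Av}\big[|m_x-\tilde m_x|(1+\bar n_x)\big]\to0.
$$

We may therefore replace $m$ by $\tilde m$ in $N^{-1}\sum_{x,y}w_{x-y}\operatorname{Cov}(m_x,m_y)$, with an error $o(1)$ in $L^1(dE)$. Only pairs in a common arc then remain. By (16) they contribute at most $C_KL_1/L$ for PLBRM. For RP they contribute nothing, since $w_0=0$.

Thus $\int|\mathcal M-\mu^2\sum_rw_r|\,dE\to0$. Combining this with (19) and (20), and then letting $K\to\infty$, we obtain

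$$
\int|Y-\mu^2|\,dE\to0\qquad\text{uniformly for }\eta_1\le\eta\le1.\tag{21}
$$

### 5. Upper bound down to $\eta\sim\Gamma$

For the original ensemble and any fixed $c>0$, we prove that, as $\Gamma\to0$,

$$
\int Y\,dE\le\int\frac{\mu^2}{1+\Gamma\mu/\eta}\,dE+o(1)\qquad\text{uniformly for }c\Gamma\le\eta\le1.\tag{22}
$$

For $\eta\ge\eta_1$ this follows from (21). So fix $\eta_0\in[c\Gamma,\eta_1)$. We raise the damping from $\eta_0$ to $\eta_1$ and compensate by slightly narrowing the diagonal distribution. This combines Lloyd's equivalence between Cauchy disorder and damping [16] with Büttiker's view of damping as a local probe [17]. A related flow of the spectral parameter was used for RP in [4].

**The diagonal density.** Write $\mathcal G[f](\zeta)=\int f(v)(v-\zeta)^{-1}dv$. Fourier transformation gives $|\mathcal G[f]|\le C\|f\|_{H^1}$ in the upper half-plane, where $\|f\|_{H^1}=\|f\|_2+\|f'\|_2$. If $\int f=0$, then $(\zeta+i)\mathcal G[f]=\mathcal G[(v+i)f]$.

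Let $\chi_\infty$ have Fourier transform $|t|e^{-t^2/2}$. It has integral zero and satisfies $\mathcal G[\chi_\infty]=-i\mathcal G[p]'$. It and its derivatives are $O((1+v^2)^{-1})$.

Put $M=\frac12\sqrt{\log(1/\eta_1)}$. Multiply $\chi_\infty$ by a smooth cutoff that equals one on $[-M,M]$ and vanishes outside $[-2M,2M]$. Then subtract the $O(1/M)$ multiple of $p$ that restores integral zero. The resulting function $\chi$ obeys

$$
|\chi|\le C\eta_1^{-1/2}p,\qquad\|(v+i)(\chi-\chi_\infty)\|_{H^1}\le CM^{-1/2},\qquad\|(v+i)\chi'\|_{H^1}\le C.
$$

At damping $\eta\in[\eta_0,\eta_1]$ we use the diagonal density $p_\eta=p+(\eta-\eta_0)\chi$. For small $\Gamma$ it lies between $p/2$ and $2p$, and

$$
\big|(\partial_\eta+i\partial_\zeta)\mathcal G[p_\eta]\big|=\big|\mathcal G[\chi-\chi_\infty]+i(\eta-\eta_0)\mathcal G[\chi']\big|\le\frac\epsilon{|\zeta+i|},\tag{23}
$$

where $\epsilon=CM^{-1/2}$. Since $\eta_1/\eta_0$ is at most a constant times $\log^5(1/\Gamma)$,

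$$
\delta:=\epsilon\log(\eta_1/\eta_0)\to0.
$$

In the rest of this step, $Y$ and $\mu$ are computed with $p_\eta$, and $d/d\eta$ includes the change of density.

**Dependence on one site.** Allow a site-dependent damping $\eta_y$ in $G$, and define

$$
Q=\sum_{y,y'}\eta_y\eta_{y'}|\theta_y-\theta_{y'}|^2|G_{yy'}|^2.
$$

For uniform damping, $\mathbb EQ=2N\Gamma Y$. Give site $x$ the damping $\eta+s$ and all other sites the damping $\eta$. Then (9) holds with $g=(v-is-\zeta)^{-1}$. Put

$$
\tilde\theta=\theta-\theta_x,\qquad D=\eta\|\tilde\theta\phi\|^2,\qquad\kappa=\eta\langle\phi,\tilde\theta\phi\rangle.
$$

Substituting (9) gives

$$
Q=Q^{(x)}+\operatorname{Re}(Bg)+2D\operatorname{Im}g-2|\kappa g|^2,
$$

where $Q^{(x)}$ does not depend on $v$ or $s$, and

$$
B=4\eta^2\Big[(|\tilde\theta|^2\phi)^T\overline{G^{(x)}}\phi-(\tilde\theta^*\phi)^T\overline{G^{(x)}}\,\tilde\theta\phi\Big].
$$

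Since $H$ is real, $\overline{G^{(x)}}\phi=\operatorname{Im}\phi/\eta$. It follows that $|B|\le8D$. Also $|\kappa|^2\le D\operatorname{Im}\zeta$ and $\operatorname{Im}g=(\operatorname{Im}\zeta+s)|g|^2$. Therefore

$$
Q=Q^{(x)}+\operatorname{Re}(\tilde Bg)+\frac{2s|\kappa g|^2}{\operatorname{Im}\zeta},\qquad|\tilde B|\le10D,
$$

with $\tilde B$ independent of $v$ and $s$. We differentiate the damping and the density one site at a time. By (23),

$$
\frac d{d\eta}\mathbb EQ\ge\sum_x\mathbb E\Big[\frac{2|\kappa|^2|g|^4}{m_x}-\frac{10\,\epsilon D}{|\zeta+i|}\Big].\tag{24}
$$

The variable $\kappa|g|^2=\eta\sum_y(\theta_y-\theta_x)|G_{xy}|^2$ has a mean of modulus $\Gamma Y/\eta$. By Cauchy–Schwarz, the first term in (24) contributes at least $2N\Gamma^2Y^2/(\eta^2\mu)$.

For the second term, condition on $G^{(x)}$ and consider $\Psi(h)=(\zeta+i)^{-1/2}\tilde\theta\phi$. It is odd in $h$, so its mean is zero. For $y\ne x$, the vector $U_y(v)=(v-\zeta)\tilde\theta u_y$ is affine in $v$ by (9). Direct differentiation gives

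$$
\partial_{h_y}\Psi=(\zeta+i)^{-1/2}\,\tilde\theta\Big[G^{(x)}|y\rangle-\frac{\phi_y\phi}{\zeta+i}\Big]=-\frac{U_y(-i)}{(\zeta+i)^{3/2}}.
$$

An affine function satisfies $\|U_y(-i)\|^2\le3\int_{-1}^1\|U_y(v)\|^2dv$. Moreover $|\zeta+i|\ge1$, and $|v-\zeta|\le3|\zeta+i|$ on $[-1,1]$. Consequently

$$
\|\partial_{h_y}\Psi\|^2\le C\int p_\eta(v)\|\tilde\theta u_y\|^2dv.
$$

The Poincaré inequality and $\sum_rS_r\le C$ now give

$$
\sum_x\mathbb E\frac D{|\zeta+i|}\le C\eta\sum_{x,y}S_{x-y}\,\mathbb E\|(\theta-\theta_x)u_y\|^2\le C\Big(\frac{\mathbb EQ}\eta+N\Gamma\mu\Big).
$$

The last step uses $\theta-\theta_x=(\theta-\theta_y)+(\theta_y-\theta_x)$.

The same site-by-site differentiation applies to $\operatorname{Tr}G=\operatorname{Tr}G^{(x)}+g(1+\phi^T\phi)$, where $|1+\phi^T\phi|\le\operatorname{Im}\zeta/\eta$. At each $E$ we have thus obtained

$$
\frac{dY}{d\eta}\ge\frac{\Gamma Y^2}{\eta^2\mu}-C\epsilon\Big(\frac Y\eta+\mu\Big),\qquad\Big|\frac{d\mu}{d\eta}\Big|\le\frac\epsilon\eta.\tag{25}
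$$

**Integration.** Put $\mu_0=\mu(\eta_0)$, so that $|\mu-\mu_0|\le\delta$ on $[\eta_0,\eta_1]$. Define

$$
a=\frac{\Gamma\mu_0}{\eta_0+\Gamma\mu_0},\qquad\tau(\eta)=1-a+\frac{a\eta_0}\eta.
$$

Completing the square in (25) gives

$$
\frac{d(\tau^2Y)}{d\eta}\ge-\frac{\mu a^2\eta_0^2}{\Gamma\eta^2}-C\epsilon\Big(\frac{\tau^2Y}\eta+\mu\Big).
$$

By Grönwall's inequality,

$$
Y(\eta_0)\le e^{C\delta}\Big[\tau(\eta_1)^2Y(\eta_1)+(\mu_0+\delta)\frac{a^2\eta_0}\Gamma+C\epsilon\int_{\eta_0}^{\eta_1}\mu\,d\eta\Big].
$$

We integrate over $E$, using $\int\mu\,dE=\pi$. By (21) for the density $p_{\eta_1}$, we have $\int|Y(\eta_1)-\mu_0^2|\,dE\to0$. Since $a\eta_0/\Gamma\le\mu_0\le C$, we have $\tau(\eta_1)=1-a+o(1)$ uniformly in $E$. For the same reason the term $\delta a^2\eta_0/\Gamma$ integrates to $o(1)$. The last term integrates to $O(\eta_1)$. Finally,

$$
(1-a)^2\mu_0^2+\frac{\mu_0a^2\eta_0}\Gamma=\frac{\mu_0^2}{1+\Gamma\mu_0/\eta_0}.
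$$

This proves (22).

### 6. The matching lower bound

We return to the original ensemble and let $\Gamma/\eta\to0$. Put $\xi_x=(\theta-\theta_x)u_x$. For a selected bond $e=\{x,y\}$, we have $\partial_eZ=-[\theta,u_xu_y^T+u_yu_x^T]$. Hence

$$
\|\partial_eZ-\Phi_e\|\le2\big(\|\xi_x\|\|u_y\|+\|\xi_y\|\|u_x\|\big),\qquad\|\Phi_e\|\le4\|u_x\|\|u_y\|.
$$

By (22), $\operatorname{Av}[\eta\|\xi_x\|^2]=(2\Gamma/\eta)\int Y\,dE\to0$. Using (11), Cauchy–Schwarz and (16), we find

$$
\Big|\langle Z,T_0\rangle_*-\int\Pi\,dE\Big|\le C\Sigma\,\operatorname{Av}[\eta\|\xi_x\|^2]^{1/2}\operatorname{Av}[n_x\bar n_x^2]^{1/2}=o(\Gamma).
$$

The inequality $\|Z\|_*^2\ge2\operatorname{Re}\langle Z,T_0\rangle_*-\|T_0\|_*^2$, together with (17) and (19), now gives

$$
\int Y\,dE\ge\int\mathcal M\,dE-o(1).
$$

We bound $\mathcal M$ from below by positivity. For PLBRM, the kernel (4) has nonnegative Fourier coefficients, and $r\mapsto\operatorname{Cov}(m_0,m_r)$ is positive definite. Therefore $\sum_r\varphi_r\mathbb E\,m_0m_r\ge\mu^2$.

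On the selected lengths, $w_r/\varphi_r\to1$ uniformly. Elsewhere we use $\varphi_r\le C\min(1/L,L/r^2)$. We apply (16) to the range $|r|\le L/K$ and to the dyadic ranges beyond $KL$. These lengths contribute at most $C/K$ after integration over $E$. Hence $\int\mathcal M\ge\int\mu^2-C/K-o(1)$.

For RP, permutation symmetry gives $\mu^2\le\mathbb E(N^{-1}\sum_xm_x)^2\le\mathcal M+\mu/(N\eta)$, and $N\eta\to\infty$.

We let $K\to\infty$ and combine the result with (22), (8) and Step 1. In both ensembles,

$$
\int\frac{2\pi\eta}{\omega^2+4\eta^2}\,\big[\nu(d\omega)-\mathcal C(\omega)\,d\omega\big]\to0\qquad\text{as }\Gamma/\eta\to0,\ \eta\le1.\tag{26}
$$

### 7. Return to time and space

**Proof of Theorem 2.** Set $2\eta=s\Gamma$ in (8) and (22). By Step 1, $\mu\to\pi\rho$ in $L^2$, which gives (15).

**Proof of Theorem 1.** Equation (8) implies $\int Y\,dE\le\min(2\pi\eta/\Gamma,\ \pi/2\eta)$. Together with (22), this gives $\int Y\,dE\le C$ for all $N$, $k$ and $\eta>0$. Take $\eta=1/t$ and use $4\sin^2(\omega t/2)/\omega^2\le C/(\omega^2+4/t^2)$ in (7). This gives $1-\hat P\le C\Gamma t$. Also $1-\hat P\le\Gamma t^2$ by (7). Since $F\asymp\min(t,t^2)$, the global bound follows.

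For (12) it suffices to consider sequences along which $t$ is bounded or tends to infinity.

Suppose $t$ is bounded. The functions $(\omega^2+4\eta^2)^{-1}$, $0<\eta\le1$, span a dense subspace of the even continuous functions vanishing at infinity. So (26) shows that $\nu$ converges weakly to the probability measure $\mathcal C\,d\omega$. The functions $4\sin^2(\omega t/2)/(\omega t)^2$ are uniformly bounded and equicontinuous, and $F(t)/t^2\ge c$. Hence (7) gives (12).

Suppose $t\to\infty$. Let $\nu_t$ be $t$ times the image of $\nu$ under $u=\omega t$. Taking $\eta=s/2t$ in (26) gives, for every $s>0$,

$$
\int\frac{\nu_t(du)}{u^2+s^2}\to\mathcal C(0)\int\frac{du}{u^2+s^2}.
$$

The functions $(1+u^2)/(s^2+u^2)$ span a dense subspace of the even continuous functions on $[-\infty,\infty]$. Thus the finite measures $\nu_t(du)/(1+u^2)$ converge weakly to $\mathcal C(0)\,du/(1+u^2)$, and no mass escapes to infinity. It follows that

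$$
\frac{1-\hat P}{\Gamma t}=\int\frac{4\sin^2(u/2)}{u^2}\,\nu_t(du)\to2\pi\,\mathcal C(0),
$$

which is (12).

**Proof of the Corollary.** Let $f$ be smooth, even, supported in $(-2,2)$ and equal to one near zero. For $1\le R\le N/4$, expand $f(|r|/R)=\sum_kf_k\cos kr$ over the ring momenta in $(-\pi,\pi]$. Summation by parts gives $|f_k|\le C_f(R/N)(1+R|k|)^{-3}$. Since $\sum_kf_k=1$,

$$
\sum_r[1-f(|r|/R)]\,[P(r,t)-F(t)S_r]=\sum_kf_k\,[1-\hat P(k,t)-\Gamma_kF(t)].
$$

By the global bound, the right side is $O(F/R)$, and the terms with $R|k|>K$ contribute $O(F/RK)$. By (12), the other terms contribute $o(F/R)$ when $R/(1+t)\to\infty$.

Approximating the indicator of $|r|>R$ from above and below proves (14). It also proves the uniform tail bound, which extends to $R>N/4$ by monotonicity. The moments follow by integrating the tail against $qR^{q-1}dR$.

## Conclusion

In the critical PLBRM ensemble the hopping is not weak, and the eigenstates are far from ergodic. Even so, the long-distance part of a wave packet obeys the golden rule with the exact density of states, at every bandwidth and for all $t\ll N$. This proves the proposal of [6] that multifractality does not affect the spreading exponent. It also extends that statement to the coefficient, the ballistic crossover and the tail at distances much larger than $t$.

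The proof uses periodic boundary conditions and real matrix elements, and its error terms are not uniform in $b$. For $t$ comparable to $N$ we obtain the bound (15), but not the full scaling function.
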